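# Dynamics and phase evolution of condensates released in optical lattices: Absence of permanent self-trapping

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the long-time behaviour of a repulsive Bose-Einstein condensate released inside a 1D or separable 2D optical lattice. For the full three-dimensional Gross-Pitaevskii equation we prove that every state of finite energy becomes a non-interacting packet of Bloch waves, at any lattice depth and atom number. The cloud expands ballistically along the lattice, and no fraction of it remains self-trapped. For deep 1D lattices we also calculate the phases acquired by the layers after release, with an error bound uniform in time. The resulting expansion velocity lies below the effective-mass prediction and saturates for large atom numbers.

## I. Introduction

Whether repulsive interactions can stop a condensate from spreading in a periodic potential has been debated since the first lattice experiments. Morsch *et al.* [1] released a condensate inside a 1D lattice and compared its widths with scaling equations [2,3] containing an effective mass [4]. The cloud spread less along the lattice than predicted, and they suggested self-trapping [5] as a possible cause.

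Later work has followed two lines. The first is experimental and numerical. Self-trapping was observed in a waveguide [6], where simulations found it to be temporary [7]. In arrays of tubes, experiments and mean-field calculations showed it giving way to ballistic motion as the density falls [8]. These studies concern particular states and parameters.

The second line seeks proofs of *scattering*, meaning that the nonlinear evolution approaches a linear one. For potentials depending on one of three coordinates, Carles and Gallo [9] proved this for nonlinearities $|\psi|^{2\sigma}\psi$ with $1<\sigma<2$. This excludes the physical value $\sigma=1$, and they note that for two coordinates their approach leaves no admissible $\sigma$. The cubic case has been settled for harmonic confinement in one direction [10]. With two compact directions, ordinary scattering fails even for small data [11]. For periodic potentials there is a small-data theorem in 1D with high powers [12]. There is also a large-data theorem for partially periodic step potentials [13], but it assumes the free-space dispersion rate, which an optical lattice does not have.

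Here we treat the cubic equation with one or two lattice directions and arbitrarily large data. To our knowledge both cases were open. The free directions dilute the gas, and the weak dispersion of the Bloch bands then supplies the decay missing from the approach of Ref. [9].

Section II specifies the model and the published results we use. Section III proves scattering and ballistic expansion. The expansion velocity in a deep lattice is derived in Section IV, and Section V lists what remains open.

## II. Theoretical setup

We set $\hbar=m=1$ and write $\|\cdot\|_p$ for spatial $L^p$ norms. After release the wavefunction, normalized to $\|\psi\|_2=1$, obeys

$$i\partial_t\psi=H\psi+g|\psi|^2\psi,\qquad H=-\tfrac12\nabla^2+U, \tag{1}$$

with $g=4\pi Na_s\ge0$ and $U=U_y(y)+U_z(z)$. The functions $U_y,U_z$ are smooth, periodic and non-negative. The lattice of Ref. [1] has $U_y=0$ and $U_z=U_0\sin^2(\pi z/d)$. The energy is

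$$E=\langle\psi,H\psi\rangle+\tfrac g2\|\psi\|_4^4,$$

so that $\|\nabla\psi\|_2^2\le2E$. Constants $C$ never depend on time. We use three known results.

*(A) Well-posedness* [14]. Each $\psi(0)\in H^1$ generates a unique global solution, which conserves norm and energy, depends continuously on $\psi(0)$, and lies in $L^{8/3}_{\rm loc}(\mathbb R;W^{1,4})$. Both $H^2$ regularity and a finite second moment persist. The solution satisfies

$$\psi(t)=e^{-i(t-t_0)H}\psi(t_0)-ig\int_{t_0}^te^{-i(t-s)H}|\psi|^2\psi(s)\,ds. \tag{2}$$

*(B) Band dispersion* [15]. The propagator of a 1D Schrödinger operator with a smooth periodic potential has a kernel bounded by $C\max(|t|^{-1/2},|t|^{-1/3})$. Since $e^{-itH}$ factorizes,

$$\|e^{-itH}\phi\|_\infty\le C\max(|t|^{-3/2},|t|^{-\gamma})\|\phi\|_1, \tag{3}$$

where $\gamma=4/3$ for a 1D lattice and $\gamma=7/6$ for a 2D lattice. What matters is that $\gamma>1$.

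*(C) Linear ballistic motion* ([16], Theorem 2.3). If $\phi\in H^1$ and $|\mathbf r|\phi\in L^2$, then $e^{itH}(z/t)e^{-itH}\phi\to\hat v\phi$ in $L^2$. The operator $\hat v$ multiplies each Bloch component by its group velocity along $z$. It commutes with $H$ and is bounded from $H^1$ to $L^2$. The 1D group velocities are piecewise analytic and nowhere locally constant, so the spectrum of $\hat v$ is absolutely continuous.

## III. Dynamics: Ballistic expansion at any interaction strength

Our main result involves no tight-binding, Thomas-Fermi or variational approximation.

**Result 1.** *Let $\psi$ solve Eq. (1), with any $g\ge0$ and any $\psi(0)\in H^1$.*

*(a) There is a normalized $\psi_+\in H^1$ such that*

$$\lim_{t\to\infty}\|\psi(t)-e^{-itH}\psi_+\|_{H^1}=0. \tag{4}$$

*(b) The distribution of $z/t$ converges to the distribution $P(v)\,dv$ of $\hat v$ in the state $\psi_+$. Hence the fraction of atoms in any $z$-interval of length $o(t)$, fixed or moving, tends to zero. If $|\mathbf r|\psi(0)\in L^2$, the rms width satisfies*

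$$\lim_{t\to\infty}\sigma_z^2(t)/t^2={\rm Var}_P(v)>0. \tag{5}$$

*The same holds along $y$.*

*(c) If $\psi(0)$ is a Schwartz function, the peak density is at most $Ct^{-2\gamma}$ for $t\ge2$. This rate is $t^{-8/3}$ in a 1D lattice and $t^{-7/3}$ in a 2D lattice.*

*Dilution along the free axis.* We begin with the interaction Morawetz argument of Ref. [17], applied only in the free direction as in Refs. [9,18]. Define

$$(\rho,\;j,\;\Theta,\;q)(x,t)=\int\big(|\psi|^2,\;{\rm Im}\,\psi^*\partial_x\psi,\;|\partial_x\psi|^2,\;|\psi|^4\big)\,dy\,dz.$$

The lattice exerts no force along $x$. With primes denoting $\partial_x$, Eq. (1) therefore gives

$$\partial_t\rho+j'=0,\qquad \partial_tj+\big(\Theta-\tfrac14\rho''+\tfrac g2q\big)'=0.$$

The quantity $M=\iint{\rm sgn}(x_1-x_2)\,j(x_1)\rho(x_2)\,dx_1dx_2$ obeys $|M|\le\sqrt{2E}$. Integration by parts yields

$$\dot M=\int\big[2(\rho\Theta-j^2)+\tfrac12\rho'^2+g\rho q\big]dx\ge\int\rho'^2dx,$$

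where we used the Cauchy-Schwarz inequality $\rho\Theta\ge j^2+\rho'^2/4$. Moreover, $\rho_{\max}^{3/2}\le\frac34\int\rho^{1/2}|\rho'|\,dx\le\frac34\|\rho'\|_2$. Hence

$$\int_0^\infty\rho_{\max}^3\,dt\le\tfrac98\sqrt{2E}. \tag{6}$$

The calculation is valid for $H^2$ solutions, and Eq. (6) extends to $H^1$ by continuous dependence and Fatou's lemma.

Put $f(t)=\|\psi(t)\|_4$, which is bounded by Sobolev's inequality. On each plane $x={\rm const}$ we apply Ladyzhenskaya's inequality $\int|u|^4\le\frac12\int|u|^2\int|\nabla u|^2$. Integrating over $x$ gives $f^4\le E\rho_{\max}$, and so

$$\int_0^\infty f^{12}\,dt\le2E^{7/2}. \tag{7}$$

*Linear estimates.* Interpolating Eq. (3) with unitarity gives, for both lattices,

$$\|e^{-itH}\phi\|_4\le C\kappa(t)\|\phi\|_{4/3},\qquad\kappa(t)=|t|^{-3/4}+|t|^{-7/12}. \tag{8}$$

By the Hardy-Littlewood-Sobolev (HLS) inequality, convolution with $|t|^{-\lambda}$ maps $L^p$ to $L^r$ when $1/p=1/r+1-\lambda$ and $1<p<r<\infty$. Because $\kappa$ contains two powers, we use the mutually dual spaces of functions of time

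$$Y=L^{8/3}+L^{24/7},\qquad Y'=L^{8/5}\cap L^{24/17}.$$

HLS gives $\|\kappa*a\|_Y\le C\|a\|_{Y'}$. For a source $G$ with $a(s)=\|G(s)\|_{4/3}$, expanding the square and using Eq. (8) gives

$$\Big\|\int e^{isH}G(s)\,ds\Big\|_2^2\le C\int a\,(\kappa*a)\,ds\le C\|a\|_{Y'}^2. \tag{9}$$

By duality,

$$\big\|\,\|e^{-itH}\phi\|_4\big\|_Y\le C\|\phi\|_2. \tag{10}$$

For $\phi\in H^1$ the function $\|e^{-itH}\phi\|_4$ is also bounded. Both exponents in $Y$ are below 4, so this function lies in $L^4$, with norm at most $C\|\phi\|_{H^1}$.

*Integrability of the interaction energy.* On a bounded interval $I=[t_0,t_1]$ let $X=\|f\|_{L^4(I)}$ and $\theta=\|f\|_{L^{12}(I)}$. Equations (2) and (8), followed by HLS and Hölder's inequality, give

$$\begin{aligned}X&\le B+Cg\big(\|f^3\|_{L^2(I)}+\|f^3\|_{L^{3/2}(I)}\big)\\&\le B+Cg\big(\theta^{3/2}X^{3/2}+\theta^{1/2}X^{5/2}\big),\end{aligned} \tag{11}$$

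where $B$ depends only on $E$ and $U$. Choose $\theta_0$ so small that the right side is below $2B$ when $X=2B$ and $\theta\le\theta_0$. Since $X$ grows continuously from zero with $t_1$, we have $X\le2B$ on every interval with $\theta\le\theta_0$. By Eq. (7), at most $1+2E^{7/2}\theta_0^{-12}$ such intervals cover $[0,\infty)$. Thus

$$f\in L^p(0,\infty)\quad\text{for all }4\le p\le\infty. \tag{12}$$

In particular, the interaction energy $gf^4/2$ has a finite time integral.

*Proof of (a).* Let $A=(1+H)^{1/2}$, and let $A_0$ be the same operator for $U=0$. Then

$$A-A_0=\frac1\pi\int_0^\infty\lambda^{1/2}(\lambda+A^2)^{-1}U(\lambda+A_0^2)^{-1}d\lambda.$$

Since $U\ge0$, both resolvents have norm at most $(1+\lambda)^{-1}$ on $L^p$. Hence $A-A_0$ is bounded on $L^p$, and so is $A^{-1}$. It follows that $\|A\phi\|_p$ is equivalent to the $W^{1,p}$ norm for $1<p<\infty$. With $h(t)=\|A\psi(t)\|_4$, the product rule gives

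$$\|A(|\psi|^2\psi)\|_{4/3}\le Cf^2h.$$

We apply $A$ to Eq. (2) and use Eq. (10) and Hölder's inequality:

$$\|h\|_{Y(I)}\le C+C\|f^2h\|_{Y'(I)},$$

$$\|f^2h\|_{Y'(I)}\le C\|h\|_{Y(I)}\sum_{p\in\{24/5,\,6,\,8\}}\|f\|_{L^p(I)}^2.$$

The norm $\|h\|_{Y(I)}$ is finite by (A). By Eq. (12) the sum is arbitrarily small for large $t_0$, uniformly in $t_1$. The nonlinear term can therefore be absorbed, giving $h\in Y$ and $f^2h\in Y'$ on the whole half-line. Equation (9) now shows that $Ae^{itH}\psi(t)$ is Cauchy in $L^2$ as $t\to\infty$. This proves Eq. (4).

*Proof of (b).* The states admitted in (C) are dense in $H^1$, which is invariant under $e^{is\hat v}$. They thus form a core for $\hat v$, and (C) implies strong resolvent convergence. Together with Eq. (4), this gives

$$\langle\psi(t),\Phi(z/t)\psi(t)\rangle\to\langle\psi_+,\Phi(\hat v)\psi_+\rangle$$

for every bounded continuous $\Phi$. The limiting distribution has no point masses, so the cumulative distributions converge uniformly. The statement about intervals follows.

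For Eq. (5) we must control the tails. Let $w=\max(|z|-Vt,0)$ with $V>0$. The continuity equation gives

$$\frac{d}{dt}\|w\psi\|_2\le\|1_{|z|>Vt}\,\partial_z\psi\|_2. \tag{13}$$

Approximate $\psi_+$ in $H^1$ by a Schwartz function $\chi$, and put $u=e^{-itH}\chi$. This function is bounded in $H^2$ and satisfies $\|zu\|_2\le C_\chi(1+t)$. Integrating by parts,

$$\int|z||\partial_zu|^2\le\|zu\|_2\|\partial_z^2u\|_2+\|u\|_2\|\partial_zu\|_2\le C_\chi(1+t).$$

As $t\to\infty$, the upper limit of the right side of Eq. (13) is therefore at most $C\|\psi_+-\chi\|_{H^1}+C_\chi V^{-1/2}$. Consequently $\limsup_t\|w\psi\|_2/t\to0$ as $V\to\infty$. Since $|z|\le2w$ for $|z|\ge2Vt$, the tails of $(z/t)^2$ are uniformly small at late times, and the first two moments converge. The variance is positive because $P$ is a density.

*Proof of (c).* We use a decay bootstrap of the kind familiar from free space [19]. Let $\beta=\gamma/2>1/2$. In Eq. (8) we may replace $\kappa$ by $\tilde\kappa=\max(|t|^{-3/4},|t|^{-\beta})$, which lies in $L^{6/5}+L^2$. The function $h$ is locally bounded because $H^2\subset W^{1,4}$, and Eq. (2) gives

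$$h(t)\le C(1+t)^{-\beta}+C\int_0^t\tilde\kappa(t-s)f^2(s)h(s)\,ds.$$

Set $Q(t)=\sup_{s\le t}(1+s)^\beta h(s)$ and take $t\ge2t_0+2$. Split the integral at $t_0$ and $t/2$. On the middle part use $\tilde\kappa\le C(1+t)^{-\beta}$ and $(1+s)^{-\beta}\in L^2$. On the last part use $\tilde\kappa\in L^{6/5}+L^2$. The result is

$$(1+t)^\beta h(t)\le C_{t_0}+CQ(t)\big(\|f\|_{L^4(t_0,\infty)}^2+\|f\|_{L^{12}(t_0,\infty)}^2\big).$$

For large $t_0$ this bounds $Q$, so $f$ and $h$ are both $O((1+t)^{-\beta})$. In particular $\|\psi\|_3^3\le f^2\le C(1+t)^{-\gamma}$.

We return to Eq. (2), using Eq. (3) for $s<t-1$ and the embedding $W^{1,4}\subset L^\infty$ for $s>t-1$:

$$\|\psi(t)\|_\infty\le\frac C{t^\gamma}+\int_0^{t-1}\frac{C\,ds}{(t-s)^\gamma(1+s)^\gamma}+\int_{t-1}^t\frac{Cf^2h\,ds}{(t-s)^{3/4}}.$$

Each term is $O(t^{-\gamma})$, because $\gamma>1$ and $3\beta>\gamma$. This completes the proof. ∎

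The free direction cannot be dispensed with. If $U$ is periodic in all three coordinates and has a spectral gap, Eq. (1) has exponentially localized stationary solutions for suitable $g>0$ [20]. Among separable lattices without other confinement, permanent self-trapping therefore requires all three lattice directions.

## IV. Phase evolution: Expansion velocity in a deep lattice

To find how fast the cloud expands, we now calculate $P(v)$ for a deep 1D lattice. We adopt the usual tight-binding model of coupled layers,

$$i\partial_t\psi_n=-\tfrac12\nabla_\perp^2\psi_n+(T\psi)_n+g_2|\psi_n|^2\psi_n, \tag{14}$$

with $(T\psi)_n=-J(\psi_{n+1}+\psi_{n-1})$ and $g_2>0$. The velocity operator is $\hat v=2Jd\sin k$, where $k$ is the phase difference between neighbouring layers.

Before release there is a trap with radial frequency $\omega$ and axial frequency $\omega_\parallel$. For $J=0$ its normalized ground state has finitely many occupied layers $\phi_n\ge0$, which satisfy [21]

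$$\big(-\tfrac12\nabla_\perp^2+\tfrac12\omega^2r_\perp^2+g_2\phi_n^2\big)\phi_n=\mu_n\phi_n,\qquad\mu_n=\mu-\tfrac12\omega_\parallel^2d^2n^2.$$

Uncoupled layers expand according to the exact 2D scaling solution [3],

$$u_n=b^{-1}\phi_n(\mathbf r_\perp/b)\,e^{i\dot br_\perp^2/2b-i\mu_n\tau}, \tag{15}$$

where $b=\sqrt{1+\omega^2t^2}$ and $\tau=\omega^{-1}\arctan\omega t$. Since $\tau$ tends to a finite limit, the relative phases freeze at $\alpha n^2$, with

$$\alpha=\frac{\pi\omega_\parallel^2d^2}{4\omega}.$$

Tunneling eventually redistributes all the atoms, so it is not a small perturbation of Eq. (15) at late times. It can nevertheless be included with a uniform error.

**Result 2.** *Fix $g_2$, $d$ and the trap. Let $\psi$ be a normalized finite-energy solution of Eq. (14). Put $\epsilon=J/\omega\le1/2$ and $\eta=\|\psi(0)-\phi\|_2+\epsilon\ln(1/\epsilon)$. For sufficiently small $\eta$,*

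$$\sup_{t\ge0}\|\psi(t)-e^{-itT}u(t)\|_2\le C\eta, \tag{16}$$

*with $C$ independent of $J$. The limiting distribution of $z/t$ has mean square*

$$v_\infty^2=2J^2d^2\Big[1-\sum_n\langle\phi_{n-1},\phi_{n+1}\rangle\cos(4\alpha n)+O(\eta)\Big]. \tag{17}$$

*Proof.* Write $|\cdot|$ for the $\ell^2$ norm over layers at fixed $\mathbf r_\perp$, and let $G(\psi)_n=g_2|\psi_n|^2\psi_n$. Then

$$|G(\psi)-G(\chi)|\le C(|\psi|^2+|\chi|^2)|\psi-\chi|.$$

The function $\tilde u=e^{-itT}u$ has $|\tilde u|=|u|$ and solves Eq. (14) up to the defect $D=e^{-itT}G(u)-G(e^{-itT}u)$. Since $\|e^{-itT}-1\|\le2\min(Jt,1)$, we have $|D|\le C\min(Jt,1)|u|^3$. By Eq. (15), both $\|u\|_6^3$ and $\|u\|_4^4$ are proportional to $b^{-2}$. Hence $u$ has a finite space-time $L^4$ norm, and

$$\int_0^\infty\|D\|_2\,dt\le C\int_0^\infty\frac{\min(Jt,1)}{1+\omega^2t^2}\,dt\le C\epsilon\ln\frac1\epsilon.$$

The 2D Strichartz estimates [14] hold for $\ell^2$-valued functions. Their constants do not depend on $J$, because $e^{-itT}$ is unitary on $\ell^2$, a device taken from Ref. [22]. Let $\zeta=\psi-\tilde u$ and $S=\sup_I\|\zeta\|_2+\|\zeta\|_{L^4(I\times\mathbb R^2)}$. On $I=[t_0,t_1]$ these estimates give

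$$S\le C\Big(\|\zeta(t_0)\|_2+\int_I\|D\|_2\,dt+\|u\|_{L^4(I\times\mathbb R^2)}^2S+S^3\Big).$$

Divide $[0,\infty)$ into finitely many intervals on which $C\|u\|_{L^4}^2\le1/2$. Their number is independent of $J$. For small $\eta$, continuity in $t_1$ gives $S\le4C(\|\zeta(t_0)\|_2+\int_I\|D\|_2dt)$ on each interval in turn. This proves Eq. (16).

It also shows that $\psi$ has a finite space-time $L^4$ norm. By the dual Strichartz estimate, $\psi$ and $\tilde u$ then have outgoing states $\psi_+$ and $u_+$, and $\|\psi_+-u_+\|_2\le C\eta$. Under the linear flow $z(t)=z+t\hat v$, so

$$v_\infty^2=2J^2d^2\langle\psi_+,(1-\cos2k)\psi_+\rangle.$$

Free radial motion preserves the overlaps between layers, and Eq. (15) gives

$$\langle u_{+,l},u_{+,n}\rangle=\langle\phi_l,\phi_n\rangle\,e^{i\alpha(n^2-l^2)}. \tag{18}$$

As $e^{2ik}$ is the shift by two layers, Eq. (17) follows. ∎

Having taken $\eta\to0$, we evaluate the result for a Thomas-Fermi cloud of half-length $Z\gg d$. The overlaps of nearby layers reduce to the populations, which have the weight $\frac{15}{16}(1-s^2)^2$ in $s=nd/Z$. Restoring units, define

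$$K=\frac{2\alpha Z}{d}=\frac{\pi m\omega_\parallel^2\,dZ}{2\hbar\omega}. \tag{19}$$

At fixed $K$, Eq. (18) gives $\langle e^{ipk}\rangle\to F(pK)$ for every integer $p$, where

$$F(\xi)=\frac{15}{16}\int_{-1}^1(1-s^2)^2\cos(\xi s)\,ds=\frac{15[(3-\xi^2)\sin\xi-3\xi\cos\xi]}{\xi^5}.$$

The velocities are therefore distributed as $(2Jd/\hbar)\sin Ks$, and

$$v_\infty=\frac{\sqrt2Jd}{\hbar}\sqrt{1-F(2K)}. \tag{20}$$

We can compare this with the effective-mass model of Ref. [1], in which $\ddot\lambda_\parallel=(m/m^*)\omega_\parallel^2/(\lambda_\parallel^2\lambda_\perp^2)$ and, for a deep lattice, $m^*=\hbar^2/2Jd^2$. To leading order in $J$ one has $\lambda_\perp=b$ and $\dot\lambda_\parallel(\infty)=\pi m\omega_\parallel^2/(2m^*\omega)$, as for an elongated free condensate [2]. The rms velocity in that model is $v_{\rm eff}=Z\dot\lambda_\parallel/\sqrt7=2JdK/(\sqrt7\hbar)$, so that

$$\frac{v_\infty}{v_{\rm eff}}=\frac1K\sqrt{\tfrac72\,[1-F(2K)]}. \tag{21}$$

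The model amounts to replacing $\sin Ks$ by $Ks$, so this ratio is below one for every $K>0$. It equals $0.95$, $0.81$, $0.63$ and $0.47$ for $K=1,2,3,4$. It is independent of $J$, so the relative error of the model survives however weak the tunneling is.

Physically, the mean field drives the outer layers beyond the parabolic part of the band. Since $K\propto N^{1/5}$, the effective-mass velocity keeps growing with atom number. Equation (20) instead has a shallow maximum at $K\approx3.5$ and tends to $\sqrt2Jd/\hbar$.

For orientation, take the parameters $N=1.5\times10^4$, $d=1.2\,\mu$m, a mean trap frequency of 25 Hz and $\omega/\omega_\parallel=\sqrt2$ from Ref. [1]. Treating that trap as axially symmetric gives $Z\approx10\,\mu$m and $K\approx2$. The correction is then appreciable and has the observed sign. However, $\epsilon$ is of order one or larger for $U_0\le5E_{rec}$, and the widths were measured at finite time. We therefore do not claim a quantitative account of those data.

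## V. Conclusions and outlook

Within Gross-Pitaevskii theory, a repulsive condensate released in a 1D or separable 2D lattice cannot remain self-trapped, in whole or in part. Every finite-energy state scatters and spreads ballistically, whatever the lattice depth and atom number. In deep 1D lattices the expansion velocity is set by the phases accumulated during the radial expansion, and Eqs. (17) and (20) replace the effective-mass prediction.

Result 1 allows transient self-trapping of the kind seen in Ref. [8], and its constants are too crude to predict how long that stage lasts. A sharp lifetime and the velocity distribution for $J\sim\hbar\omega$ remain to be found. Non-separable 2D lattices would be covered by the proof of scattering if Eq. (3) were established for them. Quantum fluctuations, the thermal cloud and the in-trap revivals reported in Ref. [1] lie outside the present treatment.
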